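\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\scS}{\mathscr S}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\Ld}{\bar L}
\newcommand{\ba}{\pmb a}
\newcommand{\bb}{\pmb b}
\newcommand{\bz}{\pmb\zeta}
\newcommand{\bw}{\pmb\omega}
\newcommand{\be}{\pmb\eta}
\newcommand{\bl}{\pmb\lambda}
\newcommand{\PSL}{\mathrm{PSL}_2(\bbC)}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the Osterwalder-Schrader axioms\\ for unitary full vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

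\begin{document}
\maketitle

\begin{abstract}
Adamo, Moriwaki and Tanimoto proved that the quasi-primary correlation functions of a simple, unitary, locally $C_1$-cofinite full vertex operator algebra with polynomial energy bounds and polynomial spectral density satisfy the conformal Osterwalder-Schrader axioms, linear growth included. We give a short proof of this theorem. The radial expansion of a correlation function is dominated by a product of one-variable series. Expanding about three different pairs of points of the Riemann sphere then gives linear growth, reflection positivity and clustering. No test function is ever decomposed, and the Schwinger distributions are given by absolutely convergent integrals.
\end{abstract}

\section{Introduction}

Two-dimensional conformal field theory \cite{BPZ} can be described algebraically, through operator product expansions. For theories with both chiralities this is done by the full field algebras of Huang and Kong \cite{HK} and the full vertex operator algebras (full VOAs) of Moriwaki \cite{Mo1}. General Euclidean quantum field theory is described instead by the Osterwalder-Schrader (OS) axioms \cite{OS73,OS75}. Among them, the linear growth condition allows one to reconstruct Wightman fields. It is also the hardest to verify, because it constrains all $n$-point functions at once (see \cite[Section 9]{KQR}).

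The two descriptions were connected by Adamo, Moriwaki and Tanimoto \cite{AMT}. They extended unitarity and energy bounds \cite{DL,CKLW} to full VOAs and proved the OS axioms for the correlation functions constructed in \cite{Mo2}. Their proof of linear growth works with smeared correlation functions. A test function is cut into small pieces by a partition of unity with controlled derivatives, and each piece is translated and expanded in a Fourier series. Two more partitions of unity then remove the dependence on the support. Their proof of clustering uses the convergence of a second, iterated, operator product expansion.

In this work we prove the same theorem by estimating the correlation functions pointwise. In radial order, the sum over intermediate weights is dominated by a product $\prod_j Z(|\zeta_j/\zeta_{j-1}|)$, where $Z$ is a single series in one variable. By M\"obius covariance, any two points of the sphere can play the roles of $0$ and $\infty$, and we make three choices.
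\begin{itemize}
\item Take $(c,\infty)$, with $c$ at well separated distances from the insertion points. This gives a power-law bound, and Taylor's formula turns it into linear growth.
\item Take $(1,-1)$. This writes the correlation function as a scalar product and gives reflection positivity.
\item Take one point in each of two distant clusters. The vacuum term is then exactly the product of the two correlation functions, and the remainder tends to zero.
\end{itemize}

Several ingredients come from earlier work. Reducing to radial order by a translation is the strategy of \cite{AMT}, and our choice of $c$ is a variant of the choice of a good direction in \cite[Lemma II.11]{Simon} and \cite[Section 3.2]{AMT}. Taylor expansion at the nearest diagonal is used, together with dyadic decompositions, in \cite[Section 3.2]{AMT} and \cite[Proposition 14.5]{Bha}. Passing from a circle to a line by the Cayley transform is standard \cite{LM,Ryc,KQR}, and the vectors $\Psi$ below appear in \cite[Section 3.3]{AMT}. The simplification comes from the pointwise product estimate and its use for all three axioms. Apart from the definition and first properties of a full VOA, we quote only Moriwaki's construction of the correlation functions, which is needed to state the theorem. No result proved in \cite{AMT} is used.

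Section \ref{sec:prelim} fixes the setting, derives M\"obius covariance and lists the axioms. Section \ref{sec:proof} states and proves the theorem: the product estimate is in Section \ref{sec:estimate}, linear growth and invariance in Section \ref{sec:LG}, reflection positivity in Section \ref{sec:RP} and clustering in Section \ref{sec:cluster}. Section \ref{sec:outlook} has closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

A \textbf{weight} is a pair $\lambda=(h,\bar h)\in\bbR^2$ with $h-\bar h\in\bbZ$. For $\zeta\in\bbC^\times$ we put
\[
E_\lambda=h+\bar h,\qquad \zeta^\lambda=|\zeta|^{h+\bar h}(\zeta/|\zeta|)^{h-\bar h}.
\]
Thus $\zeta^\lambda$ is the value at $\zeta$ of the formal monomial $z^h\bar z^{\bar h}$. It is multiplicative in $\zeta$, commutes with complex conjugation, and satisfies $\zeta^{\lambda+\kappa}=\zeta^\lambda\zeta^\kappa$ and $|\zeta^\lambda|=|\zeta|^{E_\lambda}$.

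Bold letters denote tuples, on which maps of $\bbC=\bbR^2$ act entrywise, and $d\bz$ is Lebesgue measure. We set
\[
X_n=\{\bz\in\bbC^n:\zeta_j\neq\zeta_k\text{ for }j\ne k\},\qquad
U_n=\{\bz\in\bbC^n:|\zeta_1|>\dots>|\zeta_n|>0\}.
\]

\subsection{Full vertex operator algebras, unitarity and polynomial bounds}

Let $(F,Y,\vac,\nu,\bar\nu)$ be a \textbf{full VOA} \cite{Mo1}, with the conventions of \cite[Section 2.2]{AMT}. We need the following basic properties.
\begin{itemize}
\item[(F1)] $F=\bigoplus_\lambda F_\lambda$ is graded by weights. All weights in $\Sigma=\{\lambda:F_\lambda\neq0\}$ have $h,\bar h\ge0$, and each $\bigoplus_{E_\lambda\le E}F_\lambda$ is finite-dimensional. We write $F^\vee=\bigoplus_\lambda F_\lambda^*$.
\item[(F2)] $Y(a,z,\bar z)=\sum_{r,s}a(r,s)z^{-r-1}\bar z^{-s-1}$. If $a$ has weight $\mu_a$, the mode $a(r,s)$ shifts weights by $\mu_a-(r+1,s+1)$. Moreover $\vac\in F_0$ and $a(-1,-1)\vac=a$.
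\item[(F3)] For $u\in F^\vee$ and $a,b,v\in F$, the series $u(Y(a,\zeta_1)Y(b,\zeta_2)v)$ and $u(Y(b,\zeta_2)Y(a,\zeta_1)v)$ converge for $|\zeta_1|>|\zeta_2|>0$ and $|\zeta_2|>|\zeta_1|>0$, respectively. Their sums are restrictions of one real analytic function on $X_2\cap(\bbC^\times)^2$.
\item[(F4)] The vectors $\nu\in F_{(2,0)}$ and $\bar\nu\in F_{(0,2)}$ have fields $\sum L(n)z^{-n-2}$ and $\sum\Ld(n)\bar z^{-n-2}$, which give two Virasoro algebras. The operators $L(0),\Ld(0)$ define the grading, and $Y(L(-1)a,z,\bar z)=\partial_zY(a,z,\bar z)$, $Y(\Ld(-1)a,z,\bar z)=\partial_{\bar z}Y(a,z,\bar z)$.
\end{itemize}
A homogeneous vector $a$ is \textbf{quasi-primary} if $L(1)a=\Ld(1)a=0$; examples are $\nu$ and $\bar\nu$. The algebra $F$ is \textbf{simple} if $0$ and $F$ are the only subspaces invariant under all modes.

For homogeneous $a$, let $a_{\lambda\kappa}:F_\kappa\to F_\lambda$ be the restriction of the mode that shifts weights by $\lambda-\kappa$. By (F2),
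\begin{equation}\label{eq:block}
\text{the block of }Y(a,\zeta)\text{ from }F_\kappa\text{ to }F_\lambda\text{ is }\ \zeta^{\lambda-\kappa-\mu_a}\,a_{\lambda\kappa}.
\end{equation}

The full VOA is \textbf{unitary} if it has a bilinear form with $(\vac,\vac)=1$ and
\begin{equation}\label{eq:invform}
(u,Y(a,z,\bar z)v)=\bigl(Y(\re^{zL(1)+\bar z\Ld(1)}(-1)^{L(0)-\Ld(0)}z^{-2L(0)}\bar z^{-2\Ld(0)}a,z^{-1},\bar z^{-1})u,v\bigr),
\end{equation}
and an antilinear involutive automorphism $\phi$ fixing $\vac,\nu,\bar\nu$, such that $\<u,v\>=(\phi u,v)$ is positive definite. Let $\cH$ be the Hilbert space completion of $F$. For quasi-primary $a$ we put $a^*=(-1)^{\mu_a}\phi(a)$, which is quasi-primary of the same weight. One calls $a$ \textbf{Hermite} if $a^*=a$.

The two quantitative hypotheses of \cite{AMT} are the following.
\begin{itemize}
\item[(PEB)] \textbf{Polynomial energy bounds.} For each $a\in F$ there are $M_a,p_a,q_a>0$ with
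\[
\|a(r,s)v\|\le M_a(1+|r|+|s|)^{p_a}\|(1+L(0)+\Ld(0))^{q_a}v\|\qquad(r,s\in\bbR,\ v\in F).
\]
\item[(PSD)] \textbf{Polynomial spectral density.}\footnote{One may equally count the values of $E_\lambda$, since a value $E$ is taken by at most $2E+1$ weights in $\Sigma$.} There are $C>0$ and an integer $L\ge0$ with
\[
\#\{\lambda\in\Sigma:k\le E_\lambda<k+1\}\le C(k+2)^L\qquad(k=0,1,2,\dots).
\]
\end{itemize}

The second part of the next lemma is the usual Schur argument, cf.\ \cite[Proposition 5.3]{CKLW}.

\begin{lemma}\label{lem:unitary}
Let $F$ be a simple unitary full VOA.
\begin{enumerate}
\item[(1)] The spaces $F_\lambda$ are mutually orthogonal. For quasi-primary $a$, $u\in F_\lambda$ and $v\in F_\kappa$,
\begin{equation}\label{eq:adjoint}
(u,a_{\lambda\kappa}v)=(-1)^{\mu_a}(a_{\kappa\lambda}u,v),\qquad
\<u,a_{\lambda\kappa}v\>=\<(a^*)_{\kappa\lambda}u,v\>.
\end{equation}
\item[(2)] $F_0=\bbC\vac$.
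\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $a=\nu$, \eqref{eq:invform} says $(u,L(n)v)=(L(-n)u,v)$. As $\phi$ commutes with $L(n)$, also $\<u,L(n)v\>=\<L(-n)u,v\>$. The same holds for $\Ld(n)$, and $n=0$ gives orthogonality. The first identity in \eqref{eq:adjoint} is a coefficient of \eqref{eq:invform}. Replacing $u$ by $\phi u$ gives the second.

(2) Let $a\in F_0$. Then $L(1)a=0$ by (F1), so $\|L(-1)a\|^2=2\<a,L(0)a\>=0$. Likewise $\Ld(-1)a=0$. Hence $Y(a,z,\bar z)$ is the constant $A=a(-1,-1)$. The analytic function in (F3) is then independent of $\zeta_1$ on an open set, hence everywhere, so $A$ commutes with all modes. Let $t$ be an eigenvalue of $A$ on the finite-dimensional space $F_0$. By simplicity $\ker(A-t)=F$, and $a=A\vac=t\vac$.
\end{proof}

\subsection{Correlation functions and global conformal invariance}

\textbf{Local $C_1$-cofiniteness} is a finiteness condition on $F$ as a module over its chiral subalgebras \cite{Mo2}. It enters only through the following result, which is also the starting point of \cite{AMT}.

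\begin{theorem}[Moriwaki \cite{Mo2}]\label{th:moriwaki}
Let $F$ be a locally $C_1$-cofinite full VOA, $u\in F^\vee$ and $\ba\in F^n$. The series $u(Y(a_1,\zeta_1)\cdots Y(a_n,\zeta_n)\vac)$ converges absolutely on $U_n$, and its sum extends to a real analytic function $K_u^{\ba}$ on $X_n$. The value $K_u^{\ba}(\bz)$ is unchanged when $\ba$ and $\bz$ are permuted in the same way. Moreover $\sum_j\partial_{\zeta_j}K_u^{\ba}=K^{\ba}_{u\circ L(-1)}$ and $\sum_j\partial_{\bar\zeta_j}K_u^{\ba}=K^{\ba}_{u\circ\Ld(-1)}$.
\end{theorem}

From now on $F$ is simple, unitary and locally $C_1$-cofinite, and $\ba$ is a tuple of quasi-primary vectors of weights $\mu_1,\dots,\mu_n$. The \textbf{correlation function} is $S^{\ba}=K^{\ba}_u$ with $u=\<\vac,\cdot\,\>$, and $S^\emptyset=1$. It is symmetric. It is also translation invariant, because $u\circ L(-1)=u\circ\Ld(-1)=0$ by (F1).

For $\bw\in X_n\cap(\bbC^\times)^n$ define the symmetric function
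\[
G^{\ba}(\bw)=\omega_1^{\mu_1}\cdots\omega_n^{\mu_n}\,S^{\ba}(\bw).
\]
For $\bw\in U_n$ put $q_1=\omega_1$ and $q_j=\omega_j/\omega_{j-1}$ for $j\ge2$. For $\bl\in\Sigma^n$ put
\[
T^{\ba}_{\bl}(\bw)=q_1^{\lambda_1}\cdots q_n^{\lambda_n}\,(a_1)_{\lambda_1\lambda_2}(a_2)_{\lambda_2\lambda_3}\cdots(a_n)_{\lambda_n0}\vac\ \in F_{\lambda_1}.
\]
By \eqref{eq:block}, these are the terms of $\prod_j\omega_j^{\mu_j}\cdot Y(a_1,\omega_1)\cdots Y(a_n,\omega_n)\vac$. We thus have the \textbf{radial expansion}
\begin{equation}\label{eq:radial}
G^{\ba}(\bw)=\sum_{\bl\in\Sigma^n,\ \lambda_1=0}\<\vac,T^{\ba}_{\bl}(\bw)\>\qquad(\bw\in U_n).
\end{equation}

\begin{proposition}\label{prop:mobius}
If $\gamma\in\PSL$, $\bz\in X_n$ and no $\zeta_j$ is the pole of $\gamma$, then
\begin{equation}\label{eq:mobius}
S^{\ba}(\bz)=\prod_j\gamma'(\zeta_j)^{\mu_j}\cdot S^{\ba}(\gamma\bz).
\end{equation}
\end{proposition}

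\begin{proof}
Every $\gamma$ is affine or of the form $\alpha+\beta/(\zeta-\zeta_0)$. By the chain rule and translation invariance, it is enough to treat $\zeta\mapsto c\zeta$ and $\zeta\mapsto1/\zeta$. For these maps the claim reads
\[
G^{\ba}(c\bw)=G^{\ba}(\bw),\qquad G^{\ba}(\bw)=\prod_j(-1)^{\mu_j}\cdot G^{\ba}(1/\bw),
\]
and by symmetry and continuity we may take $\bw\in U_n$. The first identity holds because \eqref{eq:radial} depends only on $q_2,\dots,q_n$. For the second, note that $(1/\omega_n,\dots,1/\omega_1)\in U_n$ has successive ratios $q_n,\dots,q_2$. The first formula in \eqref{eq:adjoint} and $F_0=\bbC\vac$ give
\[
\<\vac,(a_1)_{0\lambda_2}\cdots(a_n)_{\lambda_n0}\vac\>=\prod_j(-1)^{\mu_j}\cdot\<\vac,(a_n)_{0\lambda_n}\cdots(a_1)_{\lambda_20}\vac\>.
\]
So the two radial expansions agree term by term.
\end{proof}

We shall use \eqref{eq:mobius} in the following form. If $c\ne c'$ and no $\zeta_j$ equals $c$ or $c'$, then
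\begin{equation}\label{eq:poles}
S^{\ba}(\bz)=\prod_jJ(\zeta_j)^{\mu_j}\cdot G^{\ba}(\gamma\bz),\qquad
\gamma(\zeta)=\frac{\zeta-c}{\zeta-c'},\quad J(\zeta)=\frac{\gamma'(\zeta)}{\gamma(\zeta)}=\frac1{\zeta-c}-\frac1{\zeta-c'}.
\end{equation}

\subsection{OS axioms on \texorpdfstring{$\bbR^2$}{R2}}\label{sec:OS}

For a Schwartz function $f$ on $\bbC^n=\bbR^{2n}$ put
\[
R(\bz)=(1+|\bz|^2)^{1/2},\qquad |f|_k=\sup_{\bz,\ |\alpha|\le k}R(\bz)^k|\partial^\alpha f(\bz)|.
\]
Let $\scS_{\ne}(\bbC^n)$ consist of those $f$ which vanish with all derivatives outside $X_n$. Let $\scS_+(\bbC^n)$ consist of those which do so outside $\{0<\operatorname{Re}\zeta_1<\dots<\operatorname{Re}\zeta_n\}$. Reflection reverses the order of a tuple:
\[
\theta\bz=(-\bar\zeta_n,\dots,-\bar\zeta_1),\qquad \ba^*=(a_n^*,\dots,a_1^*),\qquad (\Theta f^*)(\bz)=\overline{f(\theta\bz)}.
\]
If $f,g\in\scS_+$, then $\Theta g^*\otimes f\in\scS_{\ne}$. For a given $\ba$, an element $\gamma\in\PSL$ acts on test functions by\footnote{The factor $|(\gamma^{-1})'|^2$ is the Jacobian of $\gamma^{-1}$ on $\bbR^2$. In \cite{AMT} this Jacobian is printed without the square.}
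\[
f_\gamma(\bz)=\prod_j(\gamma^{-1})'(\zeta_j)^{-\mu_j}\,|(\gamma^{-1})'(\zeta_j)|^2\cdot f(\gamma^{-1}\bz).
\]

Let $\Upsilon$ be a finite set of quasi-primary vectors. Enlarging it if necessary, we take it closed under $*$. The \textbf{conformal OS axioms} for linear functionals $S^{\ba}$ on $\scS_{\ne}(\bbC^n)$, $\ba\in\Upsilon^n$, $n\geq0$, are as follows.
\begin{itemize}
\item[(OS0$'$)] (Linear growth) $S^\emptyset=1$, and there are $s\in\mathbb N$ and $C_1,C_2>0$ with $|S^{\ba}(f)|\le C_1(n!)^{C_2}|f|_{sn}$ for all $n$, $\ba$ and $f$.
\item[(OS1)] (Euclidean invariance) $S^{\ba}(f_\gamma)=S^{\ba}(f)$ for every orientation-preserving Euclidean motion $\gamma$.
\item[(OS2)] (Reflection positivity) For every finite family of tuples $\ba$, of any lengths, and functions $f^{\ba}\in\scS_+$,
\[
\sum_{\ba,\bb}S^{(\bb^*,\ba)}\bigl(\Theta(f^{\bb})^*\otimes f^{\ba}\bigr)\ge0.
\]
\item[(OS3)] (Symmetry) $S^{\sigma\ba}(f\circ\sigma^{-1})=S^{\ba}(f)$ for every permutation $\sigma$ of the entries.
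\item[(OS4)] (Clustering) For $f,g\in\scS_+$ and $f_t(\bz)=f(\bz-\ri t)$,
\[
\lim_{t\to\pm\infty}S^{(\bb^*,\ba)}(\Theta g^*\otimes f_t)=S^{\bb^*}(\Theta g^*)\,S^{\ba}(f).
\]
\item[(OSC)] (Conformal invariance) $S^{\ba}(f_\gamma)=S^{\ba}(f)$ whenever $f$ has compact support and $\gamma\in\PSL$ sends no entry of a point of the support to $\infty$.
\end{itemize}
In \cite[Section 2.5]{AMT} the axioms are written for Hermite vectors, for which $\ba^*$ is just $\ba$ reversed. There (OS4) is stated for finite sums, which is equivalent by linearity.

\section{Proof of the OS axioms}\label{sec:proof}

The following is the main theorem of \cite{AMT} (Theorem 3.1 there), with the extension to $\scS_{\ne}$ made explicit.

\begin{theorem}\label{th:main}
Let $F$ be a simple, unitary, locally $C_1$-cofinite full VOA satisfying (PEB) and (PSD), and let $\Upsilon$ be a finite set of quasi-primary vectors. For $\ba\in\Upsilon^n$ and $f\in\scS_{\ne}(\bbC^n)$ the integral
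\begin{equation}\label{eq:integral}
S^{\ba}(f)=\int_{X_n}S^{\ba}(\bz)f(\bz)\,d\bz
\end{equation}
converges absolutely. The resulting functionals are continuous and satisfy (OS0$'$), (OS1)--(OS4) and (OSC).
\end{theorem}

Below, all tuples of vectors have entries in $\Upsilon$. The constants $M,p,N,C_0,C$ depend only on $F$ and $\Upsilon$.

\subsection{The product estimate}\label{sec:estimate}

The mode $a(r,s)$ that defines $a_{\lambda\kappa}$ has $|r|+|s|\le E_\lambda+E_\kappa+E_{\mu_a}+2$. So (PEB) gives $M\ge1$ and a positive integer $p$ with
\[
\|a_{\lambda\kappa}\|\le M(1+E_\lambda)^p(1+E_\kappa)^p\qquad(a\in\Upsilon,\ \lambda,\kappa\in\Sigma).
\]
Consequently, for $\bw\in U_n$,
\begin{equation}\label{eq:term}
\|T^{\ba}_{\bl}(\bw)\|\le M^n\prod_{j=1}^n(1+E_{\lambda_j})^{2p}\,|q_j|^{E_{\lambda_j}}.
\end{equation}
The right-hand side is a product, so it can be summed over each $\lambda_j$ separately. For $0<q<1$ put $Z(q)=\sum_{\lambda\in\Sigma}(1+E_\lambda)^{2p}q^{E_\lambda}$. By (PSD), with $N=2p+L+1$ and some $C_0\ge1$,
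\begin{equation}\label{eq:Z}
Z(q)\le C\sum_{k\ge0}(k+2)^{2p+L}q^k\le C_0(1-q)^{-N}.
\end{equation}
The term $\lambda=0$ of $Z$ equals $1$, and all other terms have $E_\lambda>0$. By dominated convergence, $Z$ is continuous and $Z(q)\to1$ as $q\to0$.

\begin{lemma}\label{lem:product}
Let $\ba\in\Upsilon^n$ and $\bw\in U_n$.
\begin{enumerate}
\item[(1)] $|G^{\ba}(\bw)|\le M^n\prod_{j=2}^nZ(|q_j|)$.
\item[(2)] Split $\ba=(\ba',\ba'')$ and $\bw=(\bw',\bw'')$ after the $m$-th entry, $1\le m<n$. Then
\[
|G^{\ba}(\bw)-G^{\ba'}(\bw')G^{\ba''}(\bw'')|\le M^n\bigl(Z(|q_{m+1}|)-1\bigr)\prod_{j\ne1,\,m+1}Z(|q_j|).
\]
\item[(3)] The series $\Psi^{\ba}(\bw)=\sum_{\bl\in\Sigma^n}T^{\ba}_{\bl}(\bw)$ converges in $\cH$, absolutely and locally uniformly on the part of $U_n$ where $|\omega_1|<1$. For $\bb\in\Upsilon^m$ and $\bw'\in U_m$ with $|\omega_1'|<1$,
\begin{equation}\label{eq:gram}
\<\Psi^{\bb}(\bw'),\Psi^{\ba}(\bw)\>=G^{(\bb^*,\ba)}\bigl(1/\overline{\omega'_m},\dots,1/\overline{\omega'_1},\omega_1,\dots,\omega_n\bigr).
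\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Summing \eqref{eq:term} gives (1) and the convergence in (3). As $F_0=\bbC\vac$, the terms of \eqref{eq:radial} with $\lambda_{m+1}=0$ add up to $G^{\ba'}(\bw')G^{\ba''}(\bw'')$. Summing \eqref{eq:term} over the other terms gives (2).

For \eqref{eq:gram}, note that $\<T^{\bb}_{\pmb\kappa}(\bw'),T^{\ba}_{\bl}(\bw)\>$ vanishes unless $\kappa_1=\lambda_1$. In that case, by \eqref{eq:adjoint}, it equals
\begin{multline*}
(\overline{q'_m})^{\kappa_m}\cdots(\overline{q'_2})^{\kappa_2}\,(\overline{q'_1}q_1)^{\lambda_1}\,q_2^{\lambda_2}\cdots q_n^{\lambda_n}\\
\times\<\vac,(b_m^*)_{0\kappa_m}\cdots(b_1^*)_{\kappa_2\lambda_1}(a_1)_{\lambda_1\lambda_2}\cdots(a_n)_{\lambda_n0}\vac\>.
\end{multline*}
The point on the right of \eqref{eq:gram} lies in $U_{m+n}$ and has successive ratios $\overline{q'_m},\dots,\overline{q'_2},\overline{q'_1}q_1,q_2,\dots,q_n$. So this is the general term of its radial expansion.
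\end{proof}

With $\Psi^\emptyset=\vac$, the same computation gives \eqref{eq:gram} when $m$ or $n$ is zero. If the entries of $\bw$ have distinct moduli in $(0,1)$, in any order, we define $\Psi^{\ba}(\bw)$ by first permuting $\ba$ and $\bw$ together into radial order. Since $G$ is symmetric, \eqref{eq:gram} remains valid.

\subsection{Linear growth and invariance}\label{sec:LG}

For $n\ge1$ and $\bz\in X_n$, write $R=R(\bz)$ and put
\[
\delta=\min\bigl(\{1\}\cup\{|\zeta_j-\zeta_l|:j\ne l\}\bigr),\qquad \epsilon=\delta/R\in(0,1].
\]
We show that $S^{\ba}$ grows at most like a power of $1/\epsilon$, while a test function decays like every power of $\epsilon$.

\begin{proposition}\label{prop:pointwise}
There is $C>0$ such that $|S^{\ba}(\bz)|\le(Cn/\epsilon)^{2Nn}$ for all $n\ge1$, $\ba\in\Upsilon^n$ and $\bz\in X_n$.
\end{proposition}

\begin{proof}
Let $B$ be the disc of radius $1$ centred at the real number $R+2$. For $c\in B$ we have $1\le|\zeta_j-c|\le5R$ for all $j$. For $j\neq l$, the function $c\mapsto|\zeta_j-c|^2-|\zeta_l-c|^2$ is real affine, with gradient of length $2|\zeta_j-\zeta_l|\ge2\delta$. Its absolute value is therefore less than $\delta/n^2$ only on a strip of width at most $1/n^2$. Such a strip meets $B$ in area at most $2/n^2$, so the $\binom n2$ strips do not cover $B$. Choose $c\in B$ outside all of them.

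By symmetry we may assume $\bw=\bz-c\in U_n$. For $j\geq2$,
\[
1-|q_j|=\frac{|\omega_{j-1}|^2-|\omega_j|^2}{|\omega_{j-1}|\,(|\omega_{j-1}|+|\omega_j|)}\ge\frac{\delta}{50n^2R^2}\ge\frac{\epsilon^2}{50n^2}.
\]
As all $|\omega_j|\ge1$, translation invariance, Lemma \ref{lem:product}(1) and \eqref{eq:Z} give
\[
|S^{\ba}(\bz)|=|S^{\ba}(\bw)|\le|G^{\ba}(\bw)|\le(MC_0)^n(50n^2/\epsilon^2)^{Nn}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:taylor}
For $f\in\scS_{\ne}(\bbC^n)$, $\bz\in X_n$ and every integer $k\ge1$, we have $|f(\bz)|\le(4\epsilon)^k|f|_k$.
\end{lemma}

\begin{proof}
If $\delta=1$, this follows from the definition of $|f|_k$. Otherwise $\delta=|\zeta_j-\zeta_l|<1$ for some $j\ne l$. Move $\zeta_j$ to $\zeta_l$ along a segment at unit speed, keeping the other entries fixed. The function $R(\cdot)$ is $1$-Lipschitz and at least $1$, so it is at least $R/2$ on the segment. Only two real coordinates vary, so the $k$-th derivative of $f$ along the segment is at most $2^k(2/R)^k|f|_k$ in absolute value. The segment has length $\delta$, and $f$ vanishes to infinite order at its end. Taylor's formula gives the claim.
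\end{proof}

Multiplying the two bounds and using $\epsilon\le1/R$, we obtain for every integer $k\ge0$
\begin{equation}\label{eq:decay}
|S^{\ba}(\bz)f(\bz)|\le(Cn)^{2Nn}\,4^{2Nn+k}\,|f|_{2Nn+k}\,R(\bz)^{-k}.
\end{equation}
Take $k=3n$. Then $R(\bz)^{-3n}\le\prod_j(1+|\zeta_j|^2)^{-3/2}$, which has integral $(2\pi)^n$. Hence \eqref{eq:integral} converges absolutely. Since $n^n\le\re^nn!$, there is $A>0$ independent of $n$ with
\[
|S^{\ba}(f)|\le A^n(n!)^{2N}|f|_{(2N+3)n}\le\re^A(n!)^{2N+1}|f|_{(2N+3)n}.
\]
This proves continuity and (OS0$'$).

The axiom (OS3) follows from the symmetry of the integrand. For (OS1) and (OSC), substitute $\bz=\gamma\bw$ and use Proposition \ref{prop:mobius}:
\[
S^{\ba}(f_\gamma)=\int\prod_j\gamma'(\omega_j)^{\mu_j}\cdot S^{\ba}(\gamma\bw)f(\bw)\,d\bw=S^{\ba}(f).
\]

\subsection{Reflection positivity}\label{sec:RP}

We use \eqref{eq:poles} with $(c,c')=(1,-1)$, so that $\gamma(\zeta)=\frac{\zeta-1}{\zeta+1}$ and $J(\zeta)=\frac2{\zeta^2-1}$. This $\gamma$ maps the right half-plane onto the unit disc, and
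\begin{equation}\label{eq:cayley}
\gamma(-\bar\zeta)=1/\overline{\gamma(\zeta)},\qquad J(-\bar\zeta)=\overline{J(\zeta)}.
\end{equation}
Let $\Omega_n$ be the set of $\bz$ for which the numbers $|\gamma(\zeta_j)|$ are distinct and lie in $(0,1)$. It is open and has full measure in the product of $n$ right half-planes. On $\Omega_n$ define the continuous $\cH$-valued function
\[
\Phi^{\ba}(\bz)=\prod_jJ(\zeta_j)^{\mu_j}\cdot\Psi^{\ba}(\gamma\bz).
\]
By \eqref{eq:poles}, \eqref{eq:gram} and \eqref{eq:cayley},
\begin{equation}\label{eq:kernel}
S^{(\bb^*,\ba)}(\theta\be,\bz)=\<\Phi^{\bb}(\be),\Phi^{\ba}(\bz)\>\qquad(\be\in\Omega_m,\ \bz\in\Omega_n).
\end{equation}

Let $f\in\scS_+(\bbC^n)$. By \eqref{eq:kernel}, $\|f(\bz)\Phi^{\ba}(\bz)\|^2$ is the value of the product $S^{(\ba^*,\ba)}\cdot(\Theta f^*\otimes f)$ at $(\theta\bz,\bz)$. By \eqref{eq:decay}, it decays faster than any power of $R(\bz)$. Therefore
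\begin{equation}\label{eq:L1}
\int_{\Omega_n}|f(\bz)|\,\|\Phi^{\ba}(\bz)\|\,d\bz<\infty,
\end{equation}
and $\Phi^{\ba}(f)=\int_{\Omega_n}f(\bz)\Phi^{\ba}(\bz)\,d\bz$ exists in $\cH$. Integrating \eqref{eq:kernel} gives
\[
\sum_{\ba,\bb}S^{(\bb^*,\ba)}\bigl(\Theta(f^{\bb})^*\otimes f^{\ba}\bigr)=\Bigl\|\sum_{\ba}\Phi^{\ba}(f^{\ba})\Bigr\|^2\ge0,
\]
which is (OS2).

\subsection{Clustering}\label{sec:cluster}

If one of the two tuples is empty, (OS4) is translation invariance. So let $m,n\ge1$, $\bb\in\Upsilon^m$ and $\ba\in\Upsilon^n$.

\begin{lemma}\label{lem:cluster}
Suppose that each of $\be\in\bbC^m$ and $\bz\in\bbC^n$ has nonzero entries of distinct moduli. Then $S^{(\bb,\ba)}(\be,\bz+c)\to S^{\bb}(\be)S^{\ba}(\bz)$ as $c\to\infty$ in $\bbC$.
\end{lemma}

\begin{proof}
By symmetry we may assume $|\eta_1|<\dots<|\eta_m|$ and $|\zeta_1|>\dots>|\zeta_n|$. We use \eqref{eq:poles} with the points $(c,0)$, so that $\gamma(\zeta)=(\zeta-c)/\zeta$. Put $\bw'=\gamma\be$ and $\bw''=\gamma(\bz+c)$, that is,
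\[
\omega'_j=\frac{\eta_j-c}{\eta_j},\qquad\omega''_j=\frac{\zeta_j}{\zeta_j+c}.
\]
Apply \eqref{eq:poles} to the three functions $S^{(\bb,\ba)}(\be,\bz+c)$, $S^{\bb}(\be)$ and $S^{\ba}(\bz+c)=S^{\ba}(\bz)$. This gives
\[
S^{(\bb,\ba)}(\be,\bz+c)-S^{\bb}(\be)S^{\ba}(\bz)=P\cdot\bigl(G^{(\bb,\ba)}(\bw',\bw'')-G^{\bb}(\bw')G^{\ba}(\bw'')\bigr),
\]
where $P=\prod_jJ(\eta_j)^{\mu_{b_j}}\prod_jJ(\zeta_j+c)^{\mu_{a_j}}$. As $c\to\infty$ we have $J(\eta_j)\to-1/\eta_j$ and $J(\zeta_j+c)\to1/\zeta_j$, so $P$ stays bounded. The successive ratios of $(\bw',\bw'')$ converge to
\[
\frac{\eta_1}{\eta_2},\ \dots,\ \frac{\eta_{m-1}}{\eta_m},\ 0,\ \frac{\zeta_2}{\zeta_1},\ \dots,\ \frac{\zeta_n}{\zeta_{n-1}},
\]
all of modulus less than $1$. Hence $(\bw',\bw'')\in U_{m+n}$ for large $|c|$. By Lemma \ref{lem:product}(2) and $Z(0+)=1$, the bracket tends to $0$.
\end{proof}

Now let $g\in\scS_+(\bbC^m)$ and $f\in\scS_+(\bbC^n)$. Then
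\[
S^{(\bb^*,\ba)}(\Theta g^*\otimes f_t)=\iint\overline{g(\be)}f(\bz)\,S^{(\bb^*,\ba)}(\theta\be,\bz+\ri t)\,d\be\,d\bz.
\]
By Lemma \ref{lem:cluster}, the integrand converges almost everywhere to $\overline{g(\be)}f(\bz)S^{\bb^*}(\theta\be)S^{\ba}(\bz)$ as $t\to\pm\infty$.

It remains to dominate it. Since $\theta(\bz+\ri t)=\theta\bz+\ri t$, translation invariance and \eqref{eq:kernel} give $\|\Phi^{\ba}(\bz+\ri t)\|=\|\Phi^{\ba}(\bz)\|$ whenever $\bz$ and $\bz+\ri t$ lie in $\Omega_n$. So for each $t$, by \eqref{eq:kernel} and the Cauchy-Schwarz inequality, the integrand is bounded almost everywhere by
\[
|g(\be)|\,\|\Phi^{\bb}(\be)\|\cdot|f(\bz)|\,\|\Phi^{\ba}(\bz)\|.
\]
This is independent of $t$ and integrable by \eqref{eq:L1}. Dominated convergence gives (OS4), and Theorem \ref{th:main} is proved. \qed

\section{Outlook}\label{sec:outlook}

The hypotheses (PEB) and (PSD) were used only to obtain \eqref{eq:term} and \eqref{eq:Z}. Both hold for the Narain theories \cite[Section 4]{AMT}. In the chiral case, polynomial energy bounds hold for every unitary VOA that comes from a conformal net \cite{HT}, and it would be interesting to have a counterpart of this result for full VOAs. The question raised in \cite{AMT} about the variant (E0$''$) of \cite{OS75}, which involves coinciding points, is not addressed here.

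\end{document}
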